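\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\rr}{{\mathsf r}}
\newcommand{\sss}{{\mathsf s}}
\newcommand{\HD}{H\!D}
\newcommand{\JD}{J\!D}
\newcommand{\cV}{\mathcal V}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\la}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\ka}{\kappa}
\newcommand{\ep}{\epsilon}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Res}{Res}
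\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Rea}{Re}
\DeclareMathOperator{\CT}{CT}

\title[The $a$-degree of composite superpolynomials]
{The $a$-degree of composite DAHA-superpolynomials of torus knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We sharpen the stabilization theorem of Cherednik and Elliot by finding
the degree in $a$ of the composite DAHA-superpolynomial for every torus
knot and every pair of Young diagrams. The degree is given by a
Littlewood-Richardson formula and equals the $a$-span of the composite
HOMFLY-PT polynomial. The value conjectured by Cherednik and Elliot is
too small in general, and we determine exactly when it is correct. The
main step is a vanishing theorem of Horn type for the coefficients of
the refined Rosso-Jones formula.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
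\tableofcontents

\setcounter{section}{-1}
\section{\sc Introduction}

Cherednik and Elliot \cite{ChE} attached a {\em composite
DAHA-superpolynomial\,} $\HD_{\rr,\sss}([\la,\mu];q,t,a)$ to a torus knot
$T^{\rr,\sss}$ and a pair of Young diagrams. Their main theorem says that
this one polynomial gives the DAHA-Jones polynomials of type $A_{N-1}$ at
$a=-t^N$, and the composite HOMFLY-PT polynomial at $t=q$. The theorem
does not bound the degree in $a$, so it does not say how many ranks $N$
determine $\HD$. For $\rr>\sss$ they conjectured
\cite[Section 2.3.1]{ChE} that the degree is
\begin{equation}\label{conj}
\sss(|\la|+|\mu|)-|\la\cup\mu|\ =\ (\sss-1)(|\la|+|\mu|)+|\la\cap\mu|.
\end{equation}
We find the degree in all cases.

\smallskip
{\sf The degree formula.}
For $d\ge0$, define the {\em overlap\,} $j_d(\la,\mu)$ as the maximum of
$|\nu^1|+\dots+|\nu^d|$ over all Young diagrams $\nu^1,\dots,\nu^d$ such
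that the product of Schur functions $s_{\nu^1}\cdots s_{\nu^d}$ contains
some $s_\al$ with $\al\subset\la$ and some $s_\be$ with $\be\subset\mu$.
Thus $j_0=0$ and $j_1=|\la\cap\mu|$. Theorem \ref{DEGREE} states that
\begin{equation}\label{main}
\deg_a \HD_{\rr,\sss}([\la,\mu])\ =\
(\sss-1)(|\la|+|\mu|)+(\rr-\sss)\,j_{\sss-1}(\la,\mu)
\end{equation}
for all coprime $\rr>\sss\ge1$ and all $\la,\mu$. Moreover, the highest
and the lowest coefficients in $a$ both survive at $t=q$.

Every composite example in \cite{ChE} has $\rr=\sss+1$ and
$j_{\sss-1}=j_1$, and then (\ref{main}) reduces to (\ref{conj}). The
conjecture fails already for $T^{5,2}$ with the adjoint color, where the
degree is $5$ rather than $3$.

\smallskip
{\sf Earlier work.}
For one diagram, the superpolynomials were introduced in \cite{C2} and
their stabilization was proved in \cite{GN}. In that case (\ref{main})
is the torus knot case of the degree formula proposed in \cite{ChD}. The
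new feature of two diagrams is the term with $\rr-\sss$. At $t=q$ we rely
on the composite Rosso-Jones formula of \cite{GJKS,ChE}. The adjoint
HOMFLY-PT polynomials of torus knots were recently studied in
\cite{MS,MSSS}; the ``panhandle'' found there accounts for this term when
$\la=\mu=(1)$ and $t=q$.

The proof adapts several known tools. Proposition \ref{SLOPE} is a
finite rank variant of the slope estimates of Negu\c t \cite{Neg}.
Section \ref{sec:CT} extends to rational twists the twisted
Baker-Akhiezer functions from Chalykh's appendix to \cite{CEt}; see
\cite{MMP} for their relation to the elliptic Hall algebra. Section
\ref{sec:res} is a type $A$ version of the residue calculus of
\cite{BrV,SzV1}. The wall-crossing argument is modeled on the proofs that
quantization commutes with reduction in \cite{Par,SzV2}.

\smallskip
{\sf The structure of the paper.}
Section \ref{sec:HOM} treats the overlaps and the HOMFLY-PT polynomials,
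and gives the lower bound in (\ref{main}). Section \ref{sec:DAHA} contains
the main statements and deduces the upper bound from the vanishing
theorem. That theorem is proved in Section \ref{sec:VAN}. Section
\ref{sec:EX} contains examples and the exact range of (\ref{conj}).

\smallskip
{\sf The key step.}
The DAHA-Jones polynomial of weight $b$ is computed from the expansion
$\ga(P_b)(1)=\sum_cK_b^cP_c$ in Macdonald polynomials, where
$\ga\in SL_2(\Z)$ represents the knot. The highest powers of $a$ come
from the {\em smallest\,} weights $c$ in this sum. Triangularity does not
control them, and many $K_b^c$ that vanish at $t=q$ are nonzero for
generic $t$. We prove that $K_b^c=0$ unless some Hermitian matrix with
spectrum $b$ has $\sss$ diagonal blocks whose spectra together form
$c/\sss$.

\section{\sc HOMFLY-PT polynomials}\label{sec:HOM}

Throughout the paper $n=|\la|+|\mu|$, and $\|x\|=\sum|x_i|$ for
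$x\in\R^N$. The {\em span\,} of a Laurent polynomial in a given variable
is the difference between its highest and lowest exponents. The sign
$\doteq$ means equality up to a monomial factor.

\subsection{\bf Composite characters}
For $N\ge\ell(\la)+\ell(\mu)$, consider the dominant weight
$$[\la,\mu]_N=(\mu_1,\mu_2,\dots,0,\dots,0,\dots,-\la_2,-\la_1)\in\Z^N$$
of $GL_N$. Let $\Lambda$ be the ring of symmetric functions, with power
sums $p_l$. On $\Lambda\otimes\Lambda$ put
\begin{equation}\label{koike}
C=\sum_\nu s_\nu^\perp\otimes s_\nu^\perp
=\exp\Bigl(\sum_{l\ge1}l\,\partial_{p_l}\otimes\partial_{p_l}\Bigr),
\qquad s_{[\la,\mu]}=C^{-1}(s_\la\otimes s_\mu).
\end{equation}
By \cite{Ko}, the substitution $f\otimes g\mapsto f(X^{-1})g(X)$ turns
$s_{[\la,\mu]}$ into the irreducible character of highest weight
$[\la,\mu]_N$.

The element $C^d(s_\la\otimes s_\mu)$ is a nonnegative combination of
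tensor products of Schur functions. The overlap $j_d(\la,\mu)$ is the
largest $j$ for which it has a nonzero component of bidegree
$(|\la|-j,|\mu|-j)$.

Let $\psi_\sss:p_l\mapsto p_{\sss l}$ be the Adams operation, and let
$\delta_\sss:p_l\mapsto p_l^{(1)}+\dots+p_l^{(\sss)}$ be the iterated
coproduct. We apply each of them to both tensor factors. The chain rule
gives $C\psi_\sss=\psi_\sss C^\sss$ and
$C^{\otimes\sss}\delta_\sss=\delta_\sss C^\sss$. Hence
\begin{equation}\label{adams}
\psi_\sss s_{[\la,\mu]}=C^{-1}\psi_\sss C^{\sss-1}(s_\la\otimes s_\mu),
\qquad
\delta_\sss s_{[\la,\mu]}=(C^{-1})^{\otimes\sss}\delta_\sss
C^{\sss-1}(s_\la\otimes s_\mu).
\end{equation}

\subsection{\bf Overlaps and Hermitian matrices}

\begin{lemma}\label{HOMOG}
One has $j_d(M\la,M\mu)=M\,j_d(\la,\mu)$ for all integers $M\ge1$.
\end{lemma}

\begin{proof}
Fix $\ell\ge\max(1,\ell(\la),\ell(\mu))$ and consider the quiver
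$$x_1\to x_2\to\dots\to x_\ell\Longrightarrow y_\ell\to\dots\to y_2\to y_1$$
with $d$ arrows in the middle. Add two vertices $u,u'$, with $\ell$
arrows $x_\ell\to u$ and $\ell$ arrows $u'\to y_\ell$. Let $\mathbf v$ be
the dimension vector equal to $i$ at $x_i,y_i$ and to $1$ at $u,u'$. For
$j\in\Z$ define a weight $\chi$, with $\chi(\mathbf v)=0$, by
$$\chi(x_i)=\la_i-\la_{i+1},\quad \chi(y_i)=\mu_{i+1}-\mu_i,\quad
\chi(u)=j-|\la|,\quad \chi(u')=|\mu|-j.$$
By the Cauchy formula, the space of semi-invariants of weight $\chi$ has
dimension
$$\sum_{|\nu^1|+\dots+|\nu^d|=j}
\bigl((s_{\nu^1}\cdots s_{\nu^d})^\perp s_\la\bigr)(1^\ell)\,
\bigl((s_{\nu^1}\cdots s_{\nu^d})^\perp s_\mu\bigr)(1^\ell).$$
So $j_d(\la,\mu)$ is the largest $j$ for which this space is nonzero.

The quiver has no oriented cycles. By the theorem of Derksen and Weyman
\cite{DW}, the space is nonzero if and only if $\chi(\mathbf v')\le0$ for
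all dimension vectors $\mathbf v'$ of subrepresentations of a general
representation of dimension $\mathbf v$. These are finitely many
homogeneous linear inequalities in $(\la,\mu,j)$ with integer
coefficients, and the coefficient of $j$ is always $0$ or $\pm1$. They
hold for $j=0$. Therefore $j_d(\la,\mu)$ is the minimum of finitely many
linear forms in $(\la,\mu)$ that depend only on $d$ and $\ell$.
\end{proof}

A {\em labeling\,} is a map $\ka:\{1,\dots,N\}\to\{0,\dots,\sss-1\}$, not
necessarily onto. Call a pair $(\eta,\eta')\in\R^N\times\R^N$
{\em $\ka$-admissible\,} if there is a Hermitian matrix with eigenvalues
$\eta_1,\dots,\eta_N$ whose principal submatrix on each class
$\ka^{-1}(l)$ has the eigenvalues $\eta'_i$, $i\in\ka^{-1}(l)$. Call the
pair {\em admissible\,} if it is $\ka$-admissible for some $\ka$. These
are closed conditions. They imply $\|\eta'\|\le\|\eta\|$, by Schur's
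theorem on diagonal entries.

We use two standard properties of moment polytopes. First, for fixed
$\eta$ and $\ka$, the vectors $\eta'$ that are nonincreasing on each
class and give $\ka$-admissible pairs form a convex set \cite{Kir}.
Second, let a $\ka$-admissible pair be rational. Then for some $M\ge1$
the irreducible $GL_N$-module with extremal weight $M\eta$ contains the
irreducible module of $\prod_l GL(\ka^{-1}(l))$ with extremal weight
$M\eta'$; see Mumford's appendix to \cite{Nes}.

\begin{proposition}\label{NORM}
If $x\in\Q^N$ and $([\la,\mu]_N,x)$ is admissible, then
$$n-2j_{\sss-1}(\la,\mu)\ \le\ \|x\|\ \le\ n.$$
\end{proposition}

\begin{proof}
Only the first inequality needs proof. Adjoin zero rows and columns to
the matrix, so that each of the $\sss$ classes has at least
$\ell(\la)+\ell(\mu)$ elements, and take $M$ as above. The second formula
in (\ref{adams}) expands the restriction of $s_{[M\la,M\mu]}$ in the
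products $\prod_l s_{[\al^l,\be^l]}$ with $\al^l\subset M\la$ and
$\be^l\subset M\mu$. These products are distinct irreducible characters.
Each one that occurs has
$\sum_l(|\al^l|+|\be^l|)\ge Mn-2j_{\sss-1}(M\la,M\mu)$, and for one of
them the sum equals $M\|x\|$. Now apply Lemma \ref{HOMOG}.
\end{proof}

\subsection{\bf The span in $a$}
Let $\dim_{q,a}$ be the homomorphism on $\Lambda\otimes\Lambda$ that sends
$p_l\otimes1$ and $1\otimes p_l$ to
$(a^{l/2}-a^{-l/2})/(q^{l/2}-q^{-l/2})$. Write $\al'$ for the transpose
of $\al$, and put
$$\hgt(\al)=\sum_i(i-1)\al_i,\qquad
\theta_\al=a^{-|\al|/2}q^{\hgt(\al)-\hgt(\al')}.$$
The composite Rosso-Jones formula \cite[Proposition 1.1]{ChE} expresses
the normalized HOMFLY-PT polynomial as follows. If
$\psi_\sss s_{[\la,\mu]}=\sum c_{\al\be}\,s_{[\al,\be]}$, then
\begin{equation}\label{RJ}
\dim_{q,a}(s_{[\la,\mu]})\,\cH_{[\la,\mu]}(T^{\rr,\sss})\ \doteq\
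\sum_{\al,\be}c_{\al\be}\,(\theta_\al\theta_\be)^{\rr/\sss}
\dim_{q,a}(s_{[\al,\be]}).
\end{equation}

\begin{theorem}\label{SPAN}
{\sf HOMFLY-PT span.} For coprime $\rr>\sss\ge1$, the $a$-span of
$\cH_{[\la,\mu]}(T^{\rr,\sss})$ equals
$(\sss-1)n+(\rr-\sss)j_{\sss-1}(\la,\mu)$.
\end{theorem}

\begin{proof}
Put $j=j_{\sss-1}(\la,\mu)$. By (\ref{koike}), the extreme terms of
$\dim_{q,a}(s_{[\al,\be]})$ in $a$ are
$e^\pm_\al e^\pm_\be\,a^{\pm(|\al|+|\be|)/2}$, where
$$e^-_\al=s_\al(q^{1/2},q^{3/2},\dots)=q^{|\al|/2+\hgt(\al)}(1+O(q)),
\qquad e^+_\al=(-1)^{|\al|}e^-_{\al'}.$$
In particular, $\dim_{q,a}(s_{[\la,\mu]})$ has span $n$. Set
$$g^\pm_\nu=\sum_\al\langle\psi_\sss s_\nu,s_\al\rangle\,
q^{\frac\rr\sss(\hgt(\al)-\hgt(\al'))}e^\pm_\al .$$
As $\al$ increases in the dominance order, $\hgt(\al)$ strictly decreases
and $\hgt(\al')$ strictly increases. Also, $\psi_\sss s_\nu$ is
$s_{\sss\nu}$ plus lower terms. Since $\rr>\sss$, the lowest power of $q$
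in $g_\nu^\pm$ comes from $\al=\sss\nu$ alone, and its coefficient is
$(\mp1)^{\sss|\nu|}$.

By (\ref{adams}), the terms of (\ref{RJ}) have
$\sss(n-2j)\le|\al|+|\be|\le\sss n$. So the lowest possible exponent of
$a$ in the sum is $-(\rr+\sss)n/2$, and its coefficient is
$g_\la^-g_\mu^-\ne0$. The highest possible exponent is
$-(\rr-\sss)(n-2j)/2$. Its coefficient is $\sum M_{\nu\xi}\,g^+_\nu g^+_\xi$,
where $\sum M_{\nu\xi}\,s_\nu\otimes s_\xi$ is the component of
$C^{\sss-1}(s_\la\otimes s_\mu)$ of bidegree $(|\la|-j,|\mu|-j)$. The
numbers $M_{\nu\xi}$ are nonnegative and not all zero, and the lowest
$q$-coefficients of all the products $g^+_\nu g^+_\xi$ have the same sign.
Hence this coefficient is nonzero too, and the sum in (\ref{RJ}) has
span $\sss n+(\rr-\sss)j$.
\end{proof}

\section{\sc DAHA superpolynomials}\label{sec:DAHA}

\subsection{\bf DAHA-Jones polynomials}\label{sec:def}
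We use the DAHA of type $GL_N$; see \cite{C1}. Passing to $A_{N-1}$, as in
\cite{ChE}, changes the DAHA-Jones polynomials only by powers of $q$.

\subsubsection{\sf The polynomial representation}
Let $W=S_N$ and $\rho=(\frac{N-1}2,\dots,\frac{1-N}2)$. The DAHA acts
faithfully on $\cV=\Q(q^{1/2},t^{1/2})[X_1^{\pm1},\dots,X_N^{\pm1}]$. It is
generated by the $X_i^{\pm1}$, the $T_i$ and $\pi^{\pm1}$, where
$$T_i=t^{1/2}s_i+\frac{t^{1/2}-t^{-1/2}}{X_i/X_{i+1}-1}(s_i-1),\qquad
(\pi f)(X)=f(X_2,\dots,X_N,q^{-1}X_1).$$
One has $T_iX_iT_i=X_{i+1}$, and one sets $Y_1=\pi T_{N-1}\cdots T_1$ and
$Y_{i+1}=T_i^{-1}Y_iT_i^{-1}$.

The nonsymmetric Macdonald polynomials $E_e$, $e\in\Z^N$, are the joint
eigenvectors of the $Y_i$. They are unitriangular with respect to the
monomials, with coefficients regular at $t=0$; see \cite{HHL}. The same
holds for the symmetric Macdonald polynomials $P_b$, where $b$ is
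dominant. Write $\ord$ for the order at $t=0$. The evaluation formula
gives
\begin{equation}\label{eval}
\ord P_b(t^{-\rho})=-(b,\rho).
\end{equation}

\subsubsection{\sf Automorphisms}
The automorphisms $\tau_\pm$ fix the $T_i$. Moreover, $\tau_+$ fixes the
$X_i$, $\tau_-$ fixes the $Y_i$, and
\begin{equation}\label{tau}
\tau_+(Y_1)=q^{-1/2}X_1Y_1,\qquad \tau_-(X_1)=q^{1/2}Y_1X_1.
\end{equation}
If $X_i=q^{z_i}$, then $\tau_+$ is conjugation by the Gaussian
$q^{(z,z)/2}$. Similarly, $\tau_-$ is conjugation by the operator
$\nabla:E_e\mapsto q^{-(e,e)/2}t^{-(e_+,\rho)}E_e$, where $e_+$ is the
dominant element of $We$. The involution $\iota:X_i\mapsto X_{N+1-i}^{-1}$
of $\cV$ normalizes the DAHA and commutes with the Gaussian and with
$\nabla$.

The spherical subalgebra acts on $\cV^W$ by difference operators. It is
generated by the four elements $p_\pm(X)=\sum X_i^{\pm1}$ and
$p_\pm(Y)=\sum Y_i^{\pm1}$. The group $SL_2(\Z)$ acts on it, with
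$$\tau_+=\begin{pmatrix}1&1\\0&1\end{pmatrix},\qquad
\tau_-=\begin{pmatrix}1&0\\1&1\end{pmatrix},\qquad
\sigma=\tau_+\tau_-^{-1}\tau_+=\begin{pmatrix}0&1\\-1&0\end{pmatrix}.$$
See \cite{SV} and \cite{BS} for these two facts. One has
$\sigma(p_\pm(X))=p_\mp(Y)$ and $\sigma(p_\pm(Y))=p_\pm(X)$.

\subsubsection{\sf The refined coefficients}
Let $\sss\ge1$ and $\rr\in\Z$ be coprime, and let $\ga\in SL_2(\Z)$ have
first column $(\sss,\rr)^{tr}$. Define
\begin{equation}\label{JD}
\ga(P_b)(1)=\sum_cK_b^c\,P_c,\qquad
\JD_{\rr,\sss}(b;q,t)=\sum_cK_b^c\,\frac{P_c(t^{-\rho})}{P_b(t^{-\rho})}.
\end{equation}
The second column of $\ga$ is irrelevant, since $\tau_+$ fixes $P_b$. Up
to a monomial, $\JD_{\rr,\sss}$ is the DAHA-Jones polynomial of
$T^{\rr,\sss}$, which does not depend on the ordering of $\rr,\sss$
\cite{C2}. The involution of the DAHA that inverts $q,t,T_i,X_i$ (see
\cite[Section 1]{ChD}), combined with $\iota$, gives the mirror symmetry
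\begin{equation}\label{mirror}
\JD_{-\rr,\sss}(b;q,t)=\JD_{\rr,\sss}(b;q^{-1},t^{-1}).
\end{equation}

\subsection{\bf The main theorems}
We take the following statement from \cite[Theorems 2.3 and 2.6]{ChE}.

\begin{theorem}[Cherednik-Elliot]\label{STAB}
For coprime $\rr,\sss\ge1$ there is a polynomial
$\HD_{\rr,\sss}([\la,\mu])\in\Z[q,t^{\pm1},a]$, with nonzero coefficient of
$a^0$, such that
\begin{align*}
\HD_{\rr,\sss}([\la,\mu];q,t,-t^N)&\doteq\JD_{\rr,\sss}([\la,\mu]_N;q,t)
\quad\text{for all large }N,\\
\HD_{\rr,\sss}([\la,\mu];q,q,-a)&\doteq\cH_{[\la,\mu]}(T^{\rr,\sss};q,a).
\end{align*}
\end{theorem}

Our results are the next two theorems.

\begin{theorem}\label{DEGREE}
{\sf Degree in $a$.} For all coprime $\rr>\sss\ge1$ and all $\la,\mu$,
$$\deg_a\HD_{\rr,\sss}([\la,\mu])=
(\sss-1)(|\la|+|\mu|)+(\rr-\sss)\,j_{\sss-1}(\la,\mu).$$
The coefficients of $a^0$ and of the highest power of $a$ do not vanish at
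$t=q$.
\end{theorem}

\begin{theorem}\label{VANISH}
{\sf Vanishing.} Let $\sss\ge1$ and $\rr\in\Z$ be coprime, and let $b,c$ be
dominant weights of $GL_N$, for any $N$. If $K_b^c\ne0$, then the pair
$(b,c/\sss)$ is admissible.
\end{theorem}

Theorem \ref{VANISH} is proved in Section \ref{sec:VAN}. To deduce Theorem
\ref{DEGREE} from it, we also need a bound for the nonzero coefficients
that is uniform in $N$.

\subsection{\bf An estimate at $t=0$}

\begin{proposition}\label{SLOPE}
For $b=[\la,\mu]_N$ and all coprime $\sss\ge1$, $\rr\in\Z$, one has
$$\ord K_b^c\ \ge\ -\tfrac\rr\sss\,(c,\rho)-\sss n.$$
\end{proposition}

\begin{proof}
For $f=\sum f_eE_e\in\cV$ put
$$\ord f=\min_e\ord f_e,\qquad
\ord'f=\min_e\bigl(\ord f_e+\tfrac\rr\sss(e_+,\rho)\bigr).$$
The first quantity can also be computed in the monomial basis. For
symmetric $f$, both can be computed in the basis $P_c$. We must show that
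$\ord'\ga(P_b)(1)\ge-\sss n$. In this proof $X=X_1$ and $Y=Y_1$.

\smallskip
{\em Step 1: a word for $\ga(X)$.} We claim that $\ga$ can be chosen as a
product of the $\tau_\pm^{\pm1}$ so that, up to a power of $q$,
\begin{equation}\label{word}
\ga(X)=Y^{a_\sss}X\cdots Y^{a_2}X\,Y^{a_1}X,\qquad
a_i=\lceil i\rr/\sss\rceil-\lceil(i-1)\rr/\sss\rceil.
\end{equation}
This holds for $(\sss,\rr)=(1,0)$. By (\ref{tau}), applying
$\tau_-^{\pm1}$ adds $\pm1$ to every $a_i$, as required for
$(\sss,\rr\pm\sss)$. For $\rr>0$, formula (\ref{word}) says that the
$l$-th letter $Y$ from the right has $\lfloor(l-1)\sss/\rr\rfloor+1$
letters $X$ to its right. Applying $\tau_+$ adds $l-1$ to this number, as
required for $(\sss+\rr,\rr)$. The Euclidean algorithm gives the claim.

\smallskip
{\em Step 2: a bound for $\ga(X)$.} Let $\cV_1\subset\cV$ be the subspace
where $T_i=t^{1/2}$ for $i\ge2$. It is stable under $X$, $Y$ and
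$\nabla$. Put $S=\sum_{i=0}^{N-1}t^{i/2}T_i\cdots T_1$. The operators $X$
and $S$ do not lower $\ord$. From $\pi^{-1}X_1\pi=qX_N$ and the Hecke
relations we get
$$Y^{-1}XY=qX\,T_1\cdots T_{N-1}T_{N-1}\cdots T_1
=qt^{-1}X\bigl(1-(1-t)S\bigr)\quad\text{on }\cV_1.$$
So $Y^{-1}XY$ lowers $\ord$ by at most $1$ on $\cV_1$.

Decompose $\cV_1$ into joint eigenspaces $U$ of $Y$ and $\nabla$, and let
$y(U)$, $\nu(U)$ be the orders of the two eigenvalues. The order of a
vector is the minimum of the orders of its components, and
$\ord'=\ord-\frac\rr\sss\nu(U)$ on $U$. Suppose that the component
$U\to U'$ of $X$ is nonzero. Then $\nu(U')-\nu(U)=y(U')$, because
$\nabla X\nabla^{-1}=q^{1/2}YX$. By the bounds for $X$ and $Y^{-1}XY$,
this component raises $\ord$ by at least
$$\max\bigl(0,\ y(U')-y(U)-1\bigr)\ \ge\ \ep\,\bigl(y(U')-y(U)\bigr)-1
\qquad\text{for any }\ep\in[0,1].$$

Expand (\ref{word}) as a sum over paths $U_0\to\dots\to U_\sss$, and
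write $y_i=y(U_i)$. At the $i$-th step take
$\ep=\ep_i=\lceil(i-1)\rr/\sss\rceil-(i-1)\rr/\sss$. Then
$\ep_1=\ep_{\sss+1}=0$ and $a_i+\ep_i-\ep_{i+1}=\rr/\sss$. So a path
raises $\ord$ by at least
$$\sum_{i=1}^\sss\bigl(a_iy_i+\ep_i(y_i-y_{i-1})-1\bigr)
=\tfrac\rr\sss\sum_{i=1}^\sss y_i-\sss
=\tfrac\rr\sss\bigl(\nu(U_\sss)-\nu(U_0)\bigr)-\sss.$$
Thus $\ga(X)$ lowers $\ord'$ by at most $\sss$ on $\cV_1$.

\smallskip
{\em Step 3: symmetric functions.} On $\cV^W$, the operator $SX^l$ is
multiplication by the Hall-Littlewood polynomial
$$f_l=\sum_iX_i^l\prod_{j\ne i}\frac{X_i-tX_j}{X_i-X_j}.$$
Since $\ga$ fixes the $T_i$, we have $\ga(f_l)=S\ga(X)^l$ on $\cV^W$. The
operator $S$ commutes with $\nabla$, so it does not lower $\ord'$. Hence
$\ga(f_l)$ lowers $\ord'$ by at most $\sss l$ on $\cV^W$. Conjugating by
$\iota$, we get the same for $\ga(\iota f_l)$.

At $t=0$ the $f_l$ become the complete symmetric functions, so they
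generate $\Lambda$ over the ring of scalars regular at $t=0$. Over this
ring, $P_b$ is a combination of characters $s_{[\al,\be]}$ with
$|\al|+|\be|\le n$. By (\ref{koike}), it is therefore a polynomial in the
$f_l$ and $\iota f_l$ of degree at most $n$, where $f_l$ and $\iota f_l$
have degree $l$. The proposition follows.
\end{proof}

\subsection{\bf Proof of the degree formula}
Let $j=j_{\sss-1}(\la,\mu)$ and $D=(\sss-1)n+(\rr-\sss)j$. By Theorems
\ref{SPAN} and \ref{STAB}, the specialization of $\HD$ at $t=q$ has
$a$-span $D$. So both claims of Theorem \ref{DEGREE} follow once we show
that $\deg_a\HD\le D$.

Let $b=[\la,\mu]_N$ and let $N\to\infty$. Consider the coefficients
$K_b^c$ for $\rr$ and for $-\rr$. By Theorem \ref{VANISH} and Proposition
\ref{NORM}, the nonzero ones have
$$\sss(n-2j)\le\|c\|\le\sss n.$$
For such $c$ we have $(c,\rho)=\frac N2\|c\|+O(1)$, and
$(b,\rho)=\frac N2n+O(1)$. Now (\ref{eval}), (\ref{JD}) and Proposition
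\ref{SLOPE} give
\begin{align*}
\ord\JD_{\rr,\sss}(b)&\ge(b,\rho)-(\tfrac\rr\sss+1)\max_c\,(c,\rho)-\sss n
\ \ge\ \tfrac N2\bigl(n-(\rr+\sss)n\bigr)-O(1),\\
\ord\JD_{-\rr,\sss}(b)&\ge(b,\rho)+(\tfrac\rr\sss-1)\min_c\,(c,\rho)-\sss n
\ \ge\ \tfrac N2\bigl(n+(\rr-\sss)(n-2j)\bigr)-O(1).
\end{align*}
By (\ref{mirror}), the $t$-span of $\JD_{\rr,\sss}(b)$ is minus the sum of
the two left-hand sides. So it is at most $ND+O(1)$. On the other hand,
the $t$-span of $\HD(q,t,-t^N)$ is $N\deg_a\HD+O(1)$, because the
coefficient of $a^0$ is nonzero. Hence $\deg_a\HD\le D$. \qed

\section{\sc The vanishing theorem}\label{sec:VAN}

The polynomial $\ga(P_b)(1)$ is homogeneous of degree $\sss\sum b_i$, and
it equals $\nabla^\rr P_b$ when $\sss=1$. So in proving Theorem
\ref{VANISH} we may assume that $N\ge2$, $\sss\ge2$ and
$\sum c_i=\sss\sum b_i$. Fix a transcendental number $q>1$ and put
$$t=q^k,\qquad k=m+1.$$
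Since $K_b^c$ is a rational function, it vanishes if it vanishes for all
large integers $k$. We first write $K^c_b$ as a constant term, then
convert the constant term into residues, and finally show that the
residues cancel.

\subsection{\bf A constant term formula}\label{sec:CT}

\subsubsection{\sf Quasi-invariants}
Put $X_i=q^{z_i}$, $\varpi=2\pi\sqrt{-1}/\log q$ and
$[x]=q^{x/2}-q^{-x/2}$. Let $Q$ be the root lattice and $Q_+$ its
positive cone. Let $\Pi$ be the convex hull of $W\rho$. Its support
function is $h(\xi)=\frac12\sum_{i<j}|\xi_i-\xi_j|$. From now on $\al$
denotes a root. Set
$$\Delta(z)=\prod_{\al>0}\ \prod_{0<|l|\le m}[(\al,z)-l],\qquad
\Delta'(z)=\Delta(z)\prod_{\al>0}[(\al,z)].$$
An entire function $f$ is {\em quasi-invariant\,} if
$$f(z+\tfrac l2\al)=f(z-\tfrac l2\al)\quad\text{whenever }
(\al,z)\in\varpi\Z,\ \ 1\le l\le m.$$
Such functions form a ring, which contains $\cV^W$ and $q^{\pm(z,z)/2}$.
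This ring is stable under $W$, under $z\mapsto-z$, and under translations
by $\varpi\Z^N$.

We integrate over $\xi+\sqrt{-1}\,\R^N$, with $\xi$ deep in a Weyl
chamber. The integrands will either decay like a Gaussian or be
periodic. In the periodic case we take the mean value, which is the
constant term of the Laurent expansion in that chamber. We write $\CT$
for the constant term in the dominant chamber.

If $f$ is quasi-invariant, then {\em the integral of $f/\Delta$ does not
depend on the chamber}; cf.\ \cite{CEt}. Indeed, when $\xi$ passes through
the wall orthogonal to $\al$, far from the other walls, the contour
crosses only the poles $(\al,z)=\varpi l'\pm l$ with $l'\in\Z$. Along
$\al$, the function $\Delta$ is even about $(\al,z)=\varpi l'$. So the
residues for the two signs cancel.

\subsubsection{\sf The Baker-Akhiezer function}
For $A$ in the spherical subalgebra, let $L_A$ be the difference operator
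$\Delta'A(\Delta')^{-1}$. In particular, $L_{p_\mp(Y)}=D_\pm$, where
$$(D_\pm f)(z)=\sum_i\prod_{j\ne i}\frac{[z_i-z_j\mp m]}{[z_i-z_j]}\,
f(z_1,\dots,z_i\pm1,\dots,z_N).$$
A shift of the variables shows that $D_+$ and $D_-$ are adjoint for the
pairing $\int fg\,dz/\Delta$.

We need the following results of Chalykh \cite{Cha}; see also
\cite[Section 3]{CEt}. There is a function
$$\Phi(y,z)=q^{(y,z)}\sum_{\nu\in m\Pi\cap(m\rho+Q)}\Phi_\nu(y)\,q^{(\nu,z)},
\qquad \Phi_{m\rho}(y)=\prod_{\al>0}\prod_{l=1}^m[\,l-(\al,y)],$$
which is quasi-invariant in $z$ and satisfies
\begin{gather}
\Phi(y,z)=\Phi(z,y)=\Phi(wy,wz)\ \ (w\in W),\qquad
D_\pm\Phi(y,\cdot)=p_\pm(q^y)\,\Phi(y,\cdot),\label{BA}\\
\Delta'P_e=\mathrm{const}\cdot\sum_{w\in W}\sgn(w)\,
\Phi\bigl(w(e+k\rho),\cdot\bigr)\quad\text{for dominant }e.\label{weyl}
\end{gather}
Here and below, $\mathrm{const}$ is a nonzero constant.

\subsubsection{\sf Rational twists}
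Let $\theta\in\Q$ have denominator $d$, and let $x\in\Q^N$. We say that a
quasi-invariant $f$ has {\em type\,} $(\theta,x)$ if
$$f(z)=q^{\theta(z,z)/2+(x,z)}\sum_{\nu\in m\Pi\cap(m\rho+Q/d)}f_\nu\,q^{(\nu,z)}$$
and $f_\nu\ne0$ at all vertices of $m\Pi$. For dominant $e$, the function
$\Phi(w(e+k\rho),\cdot)$ has type $(0,w(e+k\rho))$, because
$|(\al,e+k\rho)|>m$ for all roots $\al$. For $\theta>0$ define
$$(\cF f)(y)=\int\Phi(y,z)f(z)\,\frac{dz}{\Delta(z)}.$$

\begin{lemma}\label{FOUR}
The transform $\cF$ takes functions of type $(\theta,x)$ with $\theta>0$
to functions of type $(-1/\theta,-x/\theta)$, and it commutes with $W$ on
them.
\end{lemma}

\begin{proof}
The integral does not depend on the chamber, which gives the second
claim. In the chamber containing $w\rho$, the integrand expands as
$$q^{\theta(z,z)/2+(x+y,z)}\sum_{\be\in wQ_+/d}g_\be(y)\,q^{-(\be,z)}.$$
By (\ref{BA}), each $g_\be$ is a combination of the $q^{(\nu,y)}$ with
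$\nu\in m\Pi\cap(m\rho+Q)$. Also $g_0=\mathrm{const}\cdot\Phi_{mw\rho}$.
Integrating term by term, we get
$$(\cF f)(y)=\mathrm{const}\cdot q^{-(y,y)/2\theta-(x,y)/\theta}
\sum_\be q^{-(x-\be,\,x-\be)/2\theta}\,g_\be(y)\,q^{(\be,y)/\theta}.$$
The last sum is a Fourier series. Its exponents lie in
$m\rho+Q/(d\theta)$ and in the cone $-mw\rho+\R_+wQ_+$, and the
coefficient at the apex of this cone is nonzero. This holds for every
$w$, and the intersection of these cones is $m\Pi$. Finally, $d\theta$ is
the denominator of $-1/\theta$, and $\cF f$ is quasi-invariant because
$\Phi$ is quasi-invariant in $y$.
\end{proof}

The integral defining $\cF$, taken deep in the dominant chamber, also
makes sense for the functions $L_Af$. By (\ref{BA}) and adjointness,
$\cF L_A=L_{\sigma(A)}\cF$ for the four generators $A$. Any given $A$ is a
noncommutative polynomial in these generators over $\Q(q^{1/2},t^{1/2})$,
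so the same identity holds for $A$ when $k$ is large. Likewise,
multiplication by $q^{\pm(z,z)/2}$ implements $\tau_+^{\pm1}$, and the
substitution $z\mapsto-z$ implements $\sigma^2=-1$.

For fixed $x$, record the type $(u/v,\,x/v)$ by the primitive column
$(u,v)^{tr}$. The three operations act on columns by the matrices
$\sigma$, $\tau_+^{\pm1}$ and $-1$. Starting from $(0,1)^{tr}$, we can
reach every primitive column with $v\ne0$ while applying $\cF$ only for
$\theta>0$. Indeed, a non-integer rational number differs by an integer
from some $-1/\theta$, where $\theta>1$ has a smaller denominator.

\begin{proposition}\label{CTF}
Let $k$ be large, and put $\hat b=b+k\rho$, $\hat c=(c+k\rho)/\sss$ and
$\Psi=\Phi(\hat b,\cdot)$. There are a number $\theta$ with denominator
$\sss$, a function $F$ of type $(-\theta,-\hat c)$, and an antisymmetric
sum $G$ of functions of types $(\theta,kw\rho/\sss)$, $w\in W$, such that
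\begin{equation}\label{CTformula}
K_b^c=\mathrm{const}\cdot\sum_{w,v\in W}\sgn(wv)\CT(\phi_{w,v}),\qquad
\phi_{w,v}=\frac{w\Psi\cdot vF\cdot G}{\Delta\Delta'}.
\end{equation}
\end{proposition}

\begin{proof}
We have $\ga^{-1}(0,1)^{tr}=(u,\sss)^{tr}$ for some $u$. Put
$\theta=u/\sss$, and let $\Gamma$ be a composition of the three
operations that reaches this column. Its matrix is $(\tau_-^l\ga)^{-1}$
for some $l\in\Z$. Replacing $\ga$ by $\tau_-^l\ga$ multiplies $K_b^c$ by
an eigenvalue of $\nabla^l$, so we may assume that $l=0$.

Put $G_e=\Gamma(\Delta'P_e)$ and $G=G_0$. Applying $\Gamma$ to
$L_{\ga(P_b)}(\Delta')$, we obtain
$$\sum_eK_b^e\,G_e=P_b\,G.$$
By (\ref{weyl}) and Lemma \ref{FOUR}, the function $G_e$ is antisymmetric
and is a sum over $w\in W$ of functions of types
$(\theta,w(e+k\rho)/\sss)$. To get $F$, apply to $\Phi(c+k\rho,\cdot)$ a
composition that reaches $(u,-\sss)^{tr}$.

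Let $f$ have type $(\theta,x)$. In every chamber, the expansion of
$Ff/\Delta$ has the leading term $\mathrm{const}\cdot q^{(x-\hat c,z)}$.
So $\CT(Ff/\Delta)\ne0$ if $x=\hat c$. If $x\ne\hat c$, then this constant
term is zero, as we see in a chamber that contains a point $\xi$ with
$(x-\hat c,\xi)<0$. Therefore
$K_b^c=\mathrm{const}\cdot\CT(FP_bG/\Delta)$. By independence of the
chamber, replacing $F$ by $vF$ multiplies this constant term by
$\sgn(v)$. It remains to average over $v$ and to substitute (\ref{weyl})
for $P_b$.
\end{proof}

Each $\phi_{w,v}$ is a rational function of the $q^{(z_i-z_j)/\sss}$. The
exponents of its numerator lie in $w\hat b-v\hat c+(3m+k/\sss)\Pi$, and
its denominator has $4m+1$ factors for each positive root. Hence
\begin{equation}\label{growth}
|\phi_{w,v}(z)|=O\bigl(q^{(w\hat b-v\hat c,\ \xi)-k(1-1/\sss)h(\xi)}\bigr),
\qquad\xi=\Rea z.
\end{equation}
All such bounds are understood on the sets where the differences
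$z_i-z_j$ stay at a fixed positive distance from $\Z+\varpi\Z$.

\subsection{\bf Residues}\label{sec:res}
For $I\subset\{1,\dots,N\}$, let $\one_I$ be its indicator vector, and let
$\eta_I=\sum_{i\in I}\eta_i$. A vector $\eta$ with zero sum is
{\em generic\,} if $\eta_I\ne0$ for all proper nonempty $I$.

Consider the functions $\phi=g/R$, where $R$ is a product of factors
$z_i-z_j-l$ with $l\in\Z$, and $g$ is holomorphic near $\R^N$ and
invariant under simultaneous translation of all $z_i$. We identify them
with their restrictions to the hyperplane $\sum z_i=0$. For generic
$\eta$ define $J_\eta(\phi)$ recursively. If $N=1$, it is the constant
$\phi$. For $N>1$, put $J_\eta=0$ if $\eta_N>0$, and otherwise put
$$J_\eta(\phi)=-\sum_{j<N}J_{\eta^{(j)}}
\Bigl(\,\sum_{l\in\Z}\Res_{z_N=z_j+l}\phi\Bigr).$$
Here $\eta^{(j)}\in\R^{N-1}$ is obtained by deleting $\eta_N$ and adding
it to $\eta_j$. This is a sum of Jeffrey-Kirwan residues. For fixed $R$
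it depends only on finite jets of $g$ at finitely many real points of the
hyperplane. By induction, it annihilates all partial derivatives.

For proper nonempty $I$, let $\Res_I\phi$ be the sum of the residues of
$\phi(z+\zeta\one_I)$ at the points $\zeta=z_j-z_i+l$, where $i\in I$,
$j\notin I$, $l\in\Z$. It can be written as a single contour integral.
So its denominator involves only differences of variables within $I$ or
within its complement $I^c$.

\begin{lemma}\label{RES}
(i) Let $\eta$ be generic. Let $\phi$ be a rational function of the
$q^{(z_i-z_j)/\sss}$, with poles only where some
$z_i-z_j\in\Z+\varpi\Z$, such that $|\phi|=O(q^{(\eta,\Rea z)})$. Then
$$\CT(\phi)=\Bigl(\frac{\log q}\sss\Bigr)^{N-1}
\sum_\ka J_\eta\bigl(\phi(z+\varpi\ka)\bigr),$$
where $\ka$ runs over the labelings with $\ka(1)=0$, viewed as vectors.

(ii) Suppose that $\eta_I=\eta_{I^c}=0$ are the only vanishing proper
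partial sums of $\eta$. Let $\eta^\pm$ be generic vectors near $\eta$ with
$\pm\eta^\pm_I>0$. Then
$$J_{\eta^+}-J_{\eta^-}=(J_{\eta|I}\otimes J_{\eta|I^c})\circ\Res_I .$$
\end{lemma}

\begin{proof}
(i) Take the mean value over $z_N$ first. If $\eta_N>0$, move $\Rea z_N$
to $-\infty$. No poles are crossed, and we get zero. If $\eta_N<0$, move
it to $+\infty$. We get $-\log q/\sss$ times the sum of the residues at
$z_N=z_j+l+\varpi l'$, where $l'$ is taken modulo $\sss$. By Cauchy's
formula, these residues satisfy the hypothesis in $N-1$ variables with
the vector $\eta^{(j)}$. Induction gives the claim.

(ii) Both sides depend on finitely many jets, so we may assume that
$\phi$ is a rational function of $z$. By partial fractions, $\phi$ is a
combination of Laurent monomials in systems of coordinates
$(\al,z)-l_\al$, $\al\in\mathcal T$, where $\mathcal T$ is a set of positive
roots forming a spanning tree on $\{1,\dots,N\}$. All these monomials are
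derivatives, except
$\phi_{\mathcal T}=\prod_{\al\in\mathcal T}((\al,z)-l_\al)^{-1}$. Both sides
annihilate derivatives, so it remains to consider $\phi_{\mathcal T}$.

Let $\omega=\sum_{\al\in\mathcal T}\ep_\al\al$ be generic. We claim that
$J_\omega(\phi_{\mathcal T})$ is $1$ if all $\ep_\al>0$, and is $0$
otherwise. To see this, rescale $\omega$ so that all $|\ep_\al|<1$, and
apply (i), with $\sss$ replaced by $1$, to
$$\prod_{\ep_\al>0}\frac{\log q}{1-q^{l_\al-(\al,z)}}\
\prod_{\ep_\al<0}\frac{\log q}{q^{(\al,z)-l_\al}-1}.$$
The value of $J_\omega$ on this function is $J_\omega(\phi_{\mathcal T})$.
Its constant term is $(\log q)^{N-1}$ if all $\ep_\al>0$, and is $0$
otherwise.

Now $\ep_\al$ is the sum of the coordinates of $\omega$ over the component
of $\mathcal T\setminus\{\al\}$ that contains the smaller endpoint of
$\al$. If two or more edges of $\mathcal T$ join $I$ to $I^c$, then no
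$\ep_\al$ changes sign between $\eta^-$ and $\eta^+$. In this case
$\phi_{\mathcal T}(z+\zeta\one_I)=O(\zeta^{-2})$, so both sides vanish. If
exactly one edge joins $I$ to $I^c$, then $\Res_I$ deletes its factor,
with the sign $+$ exactly when its smaller endpoint lies in $I$. This
agrees with the left-hand side.
\end{proof}

\subsection{\bf Wall-crossing}
Consider the space of pairs $(\eta,\eta')$ with
$\sum\eta_i=\sum\eta'_i$. Its {\em walls\,} are the hyperplanes
$\eta_A=\eta'_B$, where $A,B\subset\{1,\dots,N\}$ and $0<|A|=|B|<N$. Off
the walls, all vectors $w\eta-v\eta'$ are generic. A point of a wall has
two {\em halves}, $(\eta|A,\eta'|B)$ and $(\eta|A^c,\eta'|B^c)$. A labeling
$\ka$ restricts to $B$ and $B^c$, so $\ka$-admissibility makes sense for
the halves. If both halves are $\ka$-admissible, then so is the pair, by
taking the direct sum of the two matrices.

\subsubsection{\sf One labeling}
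Call a function on $\sum z_i=0$ a {\em local quasi-invariant\,} if it is
holomorphic near the real points and $f=s_\al f$ on the hyperplanes
$(\al,z)=l$, $1\le l\le m$, for all roots $\al$. Let $W_\ka$ be the
stabilizer of $\ka$ in $W$.

\begin{lemma}\label{LOCAL}
Let $f_1,f_2,f_3$ be local quasi-invariants, with $f_3$ antisymmetric
under $W_\ka$. Off the walls, put
$$Z_\ka(\eta,\eta')=\sum_{w\in W,\ v\in W_\ka}\sgn(wv)\,
J_{w\eta-v\eta'}\Bigl(\frac{wf_1\cdot vf_2\cdot f_3}{\Delta\Delta'}\Bigr).$$

(i) At a point lying on exactly one wall, $Z_\ka$ has no jump unless both
halves are $\ka$-admissible.

(ii) $Z_\ka(\eta,\eta')=0$ unless $(\eta,\eta')$ is $\ka$-admissible.
\end{lemma}

\begin{proof}
We first reduce to polynomials. Replacing every $[x]$ by $x$ changes
$\Delta\Delta'$ by a $W$-invariant factor that is invertible near the real
points, and we absorb this factor into $f_3$. The conditions on each
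$f_i$ define the kernel of a map between finitely generated
$\C[z]^W$-modules. Completion at finitely many $W$-orbits is exact. So the
jets of the $f_i$ that matter can be matched by polynomials satisfying
the same conditions.

Thus we assume that the $f_i$, $\Delta$ and $\Delta'$ are polynomials.
Note that an antisymmetric local quasi-invariant vanishes on
$(\al,z)=l$ for $|l|\le m$. So it is $\Delta'$ times a symmetric
polynomial.

Now $\Res_I$ is the coefficient of $\zeta^{-1}$ in the expansion at
$\zeta=\infty$. We compute it for $z_I=z_{I^c}=0$. Let $W_I\times W_{I^c}$
be the stabilizer of $I$. The product of the factors of $\Delta$, or of
$\Delta'$, that involve $\zeta$ is invariant under this group. The
$\zeta$-coefficients of a local quasi-invariant are local
quasi-invariants in each of the two sets of variables. Those of $f_3$
are antisymmetric under $W_\ka\cap(W_I\times W_{I^c})$.

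As a first consequence, for any polynomial local quasi-invariant $f$ and
any generic $\omega$,
\begin{equation}\label{zero}
J_\omega(f/\Delta)=0\qquad\text{if }N\ge2.
\end{equation}
For $N=2$, the residues at $(\al,z)=\pm l$ cancel. For $N>2$, one of the
sets $I,I^c$ has at least two elements. So the left-hand side has no
jumps in $\omega$, by Lemma \ref{RES}(ii) and induction. It vanishes when
$\omega_N>0$, hence everywhere.

We prove (i) and (ii) together by induction on $N$. For $N=1$ there are
no walls, and every pair is $\ka$-admissible.

(i) Only the terms with $wA=vB$ can jump. Group them according to the set
$I=wA$. Within a group, $w$ runs over a coset of $W_I\times W_{I^c}$, and
$v$ runs over a coset of $W_\ka\cap(W_I\times W_{I^c})$. By Lemma
\ref{RES}(ii) and the description of $\Res_I$ above, the jump of the group
is a finite sum of expressions that have the form $Z_\ka$ in each of the
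two sets of variables. The parameters are the two halves. If one half is
not $\ka$-admissible, then all these expressions vanish by (ii) in
smaller rank.

(ii) If $\ka$ is constant, then $f_3/\Delta'$ is a symmetric polynomial,
and every term vanishes by (\ref{zero}).

Let $\ka$ be nonconstant. By (i), the function $Z_\ka$ is constant on each
connected component of the open set of pairs that are not
$\ka$-admissible. Take such a pair. Subtracting a constant from all
coordinates, we may assume that $\sum\eta_i=0$. Let $I$ be a nonempty
class of $\ka$, and consider the line
$$\eta'+\tau\bigl(\one_I-\tfrac{|I|}N(1,\dots,1)\bigr),\qquad\tau\in\R.$$
By convexity, the values of $\tau$ that give $\ka$-admissible pairs form
an interval, possibly empty, which does not contain $0$. So we can move
$\tau$ toward $+\infty$ or $-\infty$ within our component, until
$|\eta'_I|>\|\eta\|$. This inequality by itself rules out
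$\ka$-admissibility, so we can then shrink $\eta$ to $0$.

Perturbing $\eta'$, we arrive at a point $(0,\eta')$ of our component
that lies off the walls. There the functional $J_{-v\eta'}$ does not
depend on $w$. Since $\sum_w\sgn(w)\,wf_1/\Delta'$ is a symmetric
polynomial, we get $Z_\ka=0$ from (\ref{zero}).
\end{proof}

\subsubsection{\sf Walls with admissible halves}
The remaining walls are handled by the following inequality.

\begin{lemma}\label{INDEX}
Let $\eta$ and $\eta'$ be strictly decreasing, with $\eta_A=\eta'_B$. If
both halves are admissible, then
$|\rho_A-\rho_B/\sss|\le(1-1/\sss)\,h(\one_A)$.
\end{lemma}

\begin{proof}
Let $H$ be the direct sum of Hermitian matrices for the two halves,
acting on $U\oplus U^\perp$. Let $g$ be the diagonal matrix equal to
$\exp(2\pi\sqrt{-1}\,l/\sss)$ on the coordinates with label $l$. Put
$H_i=g^iHg^{-i}$ for $1\le i\le\sss$, and $H_0=-(H_1+\dots+H_\sss)$. All
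these matrices preserve $U$. The matrix $H_0$ is $-\sss$ times the block
diagonal part of $H$ with respect to the labels. So its eigenvalues are
$-\sss\eta'|B$ on $U$ and $-\sss\eta'|B^c$ on $U^\perp$.

The space $\mathrm{Hom}(U,U^\perp)$ has dimension $2p$, where
$p=h(\one_A)$. On it, consider the Hermitian forms
$M\mapsto\tr M^*(H_iM-MH_i)$ for $0\le i\le\sss$. Their eigenvalues are
the differences between an eigenvalue of $H_i$ on $U^\perp$ and one on
$U$. So they are nondegenerate. The number of negative eigenvalues is
$p+\rho_A$ for $i\ge1$ and $p-\rho_B$ for $i=0$.

The forms add up to zero, so their positive subspaces have zero
intersection. Hence $(\sss+1)p+(\sss\rho_A-\rho_B)\ge2p$. The negative
subspaces give $(\sss+1)p-(\sss\rho_A-\rho_B)\ge2p$ in the same way.
\end{proof}

\subsubsection{\sf Proof of Theorem \ref{VANISH}}
Suppose that $(b,c/\sss)$ is not admissible. In the notation of
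Proposition \ref{CTF}, put
$$\cZ(\eta,\eta')=\sum_{\ka(1)=0}\ \sum_{w,v\in W}\sgn(wv)\,
J_{w\eta-v\eta'}\bigl(\phi_{w,v}(z+\varpi\ka)\bigr).$$
Translation by $\varpi\ka$ multiplies $w\Psi/(\Delta\Delta')$ by a
constant independent of $w$. Split the sum over $v$ into cosets
$W_\ka v_0$. Then $\cZ$ becomes a linear combination of the functions
$Z_\ka(\eta,v_0\eta')$ of Lemma \ref{LOCAL}, with $f_1=\Psi$,
$f_2=(v_0F)(z+\varpi\ka)$ and $f_3=G(z+\varpi\ka)$. Therefore $\cZ$
vanishes at pairs that are not admissible, and it can jump only where
both halves are admissible.

Consider the segment
$$(\eta,\eta')=\bigl(b+uk\rho,\ (c+uk\rho)/\sss\bigr),\qquad u_0\le u\le1,$$
where $u_0>0$ is so small that the initial pair is not admissible.
Replace it by an $\ep$-close path whose endpoints lie off the walls and
which crosses the walls one at a time. For small $\ep$, both vectors are
strictly decreasing along the path, and $\cZ=0$ at its initial point.

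The final point is close to $(\hat b,\hat c)$. Since $\sss\ge2$, the bound
(\ref{growth}) shows that Lemma \ref{RES}(i) applies there to every
$\phi_{w,v}$, with the vector $w\eta-v\eta'$. By (\ref{CTformula}), the
final value of $\cZ$ is $\mathrm{const}\cdot K_b^c$. It remains to show
that $\cZ$ does not jump at a crossing of a wall $\eta_A=\eta'_B$ with
two admissible halves.

At such a crossing, Lemma \ref{INDEX} gives
$$|\hat b_A-\hat c_B|\le(1-u_0)\,k\,|\rho_A-\rho_B/\sss|+O(\ep)
<k(1-1/\sss)\,h(\one_A),$$
provided that $\ep$ is small. Fix $w,v$ with $wA=vB=I$. Then
$(w\hat b-v\hat c,\one_I)=\hat b_A-\hat c_B$. By (\ref{growth}), the function
$\phi_{w,v}(z+\zeta\one_I)$ tends to $0$ as $\Rea\zeta\to\pm\infty$. It has
period $\sss\varpi$ in $\zeta$, so the sum of its residues modulo
$\sss\varpi$ is zero. In other words,
$$\sum_{l=0}^{\sss-1}\Res_I\,\phi_{w,v}\bigl(z+\varpi(\ka+l\one_I)\bigr)=0
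\quad\text{for every }\ka.$$
The sum over $\ka$ in $\cZ$ is a sum over $(\Z/\sss)^N$ modulo the
diagonal, and it splits into such orbits. By Lemma \ref{RES}(ii), the
total jump of the terms with the given $w,v$ is zero.

Hence $\cZ$ is constant along the path, and $K_b^c=0$ for all large $k$.
This proves Theorem \ref{VANISH} and completes the proof of Theorem
\ref{DEGREE}. \qed

\section{\sc Examples and consequences}\label{sec:EX}

\subsection{\bf The range of the conjecture}

\begin{corollary}\label{RANGE}
Let $\rr>\sss\ge2$ be coprime. The $a$-degree of
$\HD_{\rr,\sss}([\la,\mu])$ is at least the value (\ref{conj}). Equality
holds exactly in the following cases:
\begin{enumerate}
\item one of the two diagrams is empty;
\item $(\rr,\sss)=(3,2)$;
\item $\rr=\sss+1$ and one diagram contains the other.
\end{enumerate}
\end{corollary}

\begin{proof}
The difference between (\ref{main}) and (\ref{conj}) is
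$(\rr-\sss)j_{\sss-1}-j_1$, and $j_1\le j_{\sss-1}\le\min(|\la|,|\mu|)$.
For nonempty diagrams $j_1\ge1$, so the difference vanishes exactly when
$\rr=\sss+1$ and $j_{\sss-1}=j_1$. The last equality holds if $\sss=2$ or
if one diagram contains the other. Otherwise $j_{\sss-1}\ge j_2>j_1$, as
we see by taking $\nu^1=\la\cap\mu$ and $\nu^2=(1)$.
\end{proof}

\subsection{\bf Explicit cases}

\subsubsection{\sf Two-strand knots}
For odd $\rr\ge3$ and arbitrary diagrams,
$$\deg_a\HD_{\rr,2}([\la,\mu])=|\la|+|\mu|+(\rr-2)\,|\la\cap\mu|.$$

\subsubsection{\sf A row or a column}
A Schur function occurs in some product of $d$ one-row Schur functions
exactly when its diagram has at most $d$ rows. Hence
$$j_d((l),\mu)=\min(l,\ \mu_1+\dots+\mu_d),\qquad
j_d((1^l),\mu)=\min(l,\ \mu'_1+\dots+\mu'_d).$$
In particular, the adjoint superpolynomial has degree $\rr+\sss-2$ for
$\sss\ge2$, whereas (\ref{conj}) gives $2\sss-1$.

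\subsubsection{\sf Numerical values}
The first five rows of the table agree with the polynomials printed in
\cite[Section 3]{ChE}. The last two show the two ways in which
(\ref{conj}) fails.
$$
\begin{array}{|c|c|c|c|c|c|}
\hline
\text{knot}&\la&\mu&j_{\sss-1}&\deg_a&\text{value (\ref{conj})}\\
\hline\hline
T^{3,2}&(1)&(1)&1&3&3\\
T^{3,2}&(2,1)&(1)&1&5&5\\
T^{3,2}&(1,1)&(1,1)&2&6&6\\
T^{3,2}&(1,1)&(2)&1&5&5\\
T^{4,3}&(1)&(1)&1&5&5\\
\hline
T^{5,2}&(1)&(1)&1&5&3\\
T^{4,3}&(1,1)&(2)&2&10&9\\
\hline
\end{array}
$$

\medskip
{\sf Conclusion.}
Theorem \ref{DEGREE} settles the degree problem for torus knots. Theorem
\ref{VANISH} and Proposition \ref{SLOPE} also apply to each cabling step
in the construction of \cite{ChD}. For iterated torus knots, however, the
intermediate weights must be minimized jointly, and we do not know the
exact degree for composite colors.

\end{document}
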